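\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=0pt}

\def\str#1{\mathbf{#1}}
\def\gen#1{\langle #1\rangle}
\def\K{\mathcal K}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{One partite construction is enough\\
\large (Ramsey classes with closures, without recursion)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hubi\v cka and Ne\v set\v ril that every multiamalgamation class is Ramsey. Earlier proofs obtain closures by running one partite construction inside each step of another. We show that this recursion can be dropped. A single construction, started from suitable initial pictures, provides the closures, the control of irreducible substructures and the local completions. The only result quoted is the Hales--Jewett theorem. Combined with Ramsey's theorem, the same argument gives the Ramsey property of finite ordered structures with relations and functions.
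\end{abstract}

\section{Introduction}

Ne\v set\v ril and R\"odl~\cite{NR77} and Abramson and Harrington~\cite{AH} extended Ramsey's theorem to ordered relational structures in the 1970s. The connection with topological dynamics~\cite{KPT} later created a demand for many more such results, and most of them are now derived from one theorem of Hubi\v cka and Ne\v set\v ril~\cite{HN}. See~\cite{HK} for a survey and~\cite{Lee} for a recent application. This paper gives a simpler proof of that theorem.

We recall the central notion. A \emph{copy} of $\str A$ in $\str C$ is a substructure of $\str C$ isomorphic to $\str A$. We write $\str C\longrightarrow(\str B)^{\str A}_k$ if, whenever the copies of $\str A$ in $\str C$ are coloured with $k$ colours, some copy of $\str B$ has all its copies of $\str A$ in one colour. A class is \emph{Ramsey} if it contains such a $\str C$ for every $k$ and all its members $\str A$ and $\str B$. (If embeddings are coloured instead, the members of a Ramsey class are rigid, so that version follows from this one.)

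\subsection*{Where does the difficulty lie?}

One starts with a witness $\str C_0\longrightarrow(\str B)^{\str A}_k$ taken from a larger class and has to replace it by a witness with three further properties:
\begin{enumerate}
\item closures are well defined;
\item irreducible substructures come from $\str B$;
\item small substructures can be completed in the given class.
\end{enumerate}
The second property is what the partite construction of Ne\v set\v ril and R\"odl~\cite{NR89} delivers; for structures with functions see~\cite{HN,EHN}. The third is obtained by iterating it, as in Ne\v set\v ril's work on metric spaces~\cite{N07}.

The first property is the expensive one. Two copies of $\str B$ in $\str C_0$ may share a set of vertices and disagree about its closure, and the ordinary partite construction passes this disagreement on. In~\cite{HN} it is removed by a second partite construction, which is run in an enlarged language inside every step of the first. This needs structures that are only partly closed and a separate invariant for each of the two constructions. The simplest proof known to us, by Hubi\v cka and Kone\v cn\'y~\cite[Appendix~A]{HK}, keeps this design. It has an induced, an iterated and a recursive form of the construction, and a non-induced form for the base class. The treatment of Steiner systems in~\cite{BNRR} also nests two constructions.

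Our point is that the ordinary construction removes the disagreements by itself if they are treated \emph{one set at a time}. A step along a copy $\str E$ of $\str A$ can create a disagreement only above a subset of $\str E$ on which there was one already (Lemma~\ref{lem:persist}). To repair a set $I$, we leave the copies that agree about its closure glued together in the initial picture. Then no step is needed along a copy of $\str A$ containing $I$, so $I$ is repaired, and it stays repaired in all later runs (Lemma~\ref{lem:coherent}).

These two short lemmas are the new part of the proof. They replace both the recursive and the non-induced construction. What remains is one construction, applied repeatedly to its own output. It needs no partly closed structures and no change of language. We make no claim about bounds.

The other ingredients are known, and we prove them in the form we need. The partite lemma is the product version in~\cite{HN} of the one in~\cite{NR89}. The case analysis in Lemma~\ref{lem:iterate} follows~\cite[Lemma~2.30]{HN}, with the number of vertices as the only induction parameter. As in~\cite{BNRR,RR}, we keep track of a system of copies and not just of its union.

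\subsection{Preliminaries}

A language $L$ consists of relation and function symbols of positive arities. Functions are partial. All structures are finite, the empty structure is allowed, and classes are closed under isomorphism. The vertex set of $\str X$ is $X$.

A \emph{tuple of $\str X$} is a member of one of its relations or of the graph of one of its functions, labelled by the corresponding symbol. A \emph{homomorphism} is a map sending tuples to tuples. A \emph{substructure} is induced on a set closed under the functions, and an \emph{embedding} is an isomorphism onto a substructure. A structure is \emph{irreducible} if it is not a free amalgamation of two proper substructures, that is, not the union of two proper substructures such that each tuple lies in one of them.

A class $\K$ has the \emph{amalgamation property} if for all embeddings $\alpha_j\colon\str X\to\str M_j$ ($j=1,2$) between its members there are $\str M\in\K$ and embeddings $\beta_j\colon\str M_j\to\str M$ with $\beta_1\alpha_1=\beta_2\alpha_2$. The property is \emph{strong} if the images of $\beta_1$ and $\beta_2$ can be made to meet only in the image of $\str X$.

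A \emph{closure description} $\U$ is a set of pairs $(R,\str R)$. Here $R$ is a relation symbol, and the \emph{root} $\str R$ is an irreducible structure on $\{1,\dots,m\}$, where $m\geq1$ is less than the arity of $R$. A structure $\str X$ is \emph{$\U$-closed} if, for every such pair and every $t\in X^m$, the number of tuples of $R$ beginning with $t$ is one when $t$ is an embedding of $\str R$, and zero otherwise.

We handle functions and closure relations together. Call the first $m$ entries of a tuple of such an $R$ a \emph{head} of the tuple, and call the arguments of a function tuple its head. For $Y\subseteq S\subseteq X$, say that $Y$ is \emph{closed in $S$} if it contains every tuple that lies in $S$ and has a head in $Y$. \emph{Closed} means closed in $X$.

In a $\U$-closed structure $\str X$, the closed sets are exactly the $\U$-closed substructures. Indeed, a sequence $t$ of vertices of a substructure $\str Y$ embeds a root in $\str Y$ if and only if it does so in $\str X$. Hence $\str Y$ is $\U$-closed if and only if every such $t$ begins as many tuples of $R$ in $\str Y$ as in $\str X$.

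A \emph{splitting} of $S\subseteq X$ is a pair of proper subsets, closed in $S$ and with union $S$, such that each tuple lying in $S$ lies in one of them. A set or structure with no splitting is \emph{$\U$-irreducible}. Irreducible structures are $\U$-irreducible. A \emph{$\U$-homomorphism-embedding} is a homomorphism that is an embedding on every $\U$-irreducible substructure.

\begin{observation}\label{obs:image}
If $S$ is $\U$-irreducible and a map $h$ sends the tuples lying in $S$ to tuples of another structure, then $h(S)$ is $\U$-irreducible.
\end{observation}
\begin{proof}
The preimage of a splitting of $h(S)$ is a splitting of $S$.
\end{proof}

\section{Construction of Ramsey classes}

\subsection{Statement of the results}

\begin{definition}[{\cite[Definition~2.17]{HN}}]\label{def:multi}
Let $\R$ be a Ramsey class of irreducible $L$-structures and $\U$ a closure description. A class $\K\subseteq\R$ is an \emph{$(\R,\U)$-multiamalgamation class} if the following hold.
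\begin{enumerate}
\item The members of $\K$ are $\U$-closed.
\item Their $\U$-closed substructures belong to $\K$.
\item $\K$ has the strong amalgamation property.
\item For all $\str B\in\K$ and $\str C_0\in\R$ there is $n=n(\str B,\str C_0)$ with the following property. Suppose that $\str C$ is $\U$-closed and that
\begin{enumerate}
\item $\str C$ has a $\U$-homomorphism-embedding to $\str C_0$,
\item every $\U$-irreducible $\U$-closed substructure of $\str C$ is in $\K$, and
\item every substructure of $\str C$ with at most $n$ vertices, $\U$-closed or not, has a $\U$-homomorphism-embedding to a member of $\K$.
\end{enumerate}
Then some map from $\str C$ to a member of $\K$ is an embedding on every copy of $\str B$.
\end{enumerate}
\end{definition}

\begin{remark}
We have made two conventions of~\cite{HN} explicit. Condition (b) concerns $\U$-closed substructures, since no others can belong to $\K$. Also, the two sides of a splitting need only be closed relative to the set being split. If one prefers to test homomorphism-embeddings on $\U$-closed substructures only, the proof below applies unchanged.
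\end{remark}

\begin{theorem}[{\cite[Theorem~2.18]{HN}}]\label{thm:main}
All $(\R,\U)$-multiamalgamation classes are Ramsey.
\end{theorem}

The case $\U=\emptyset$ contains the theorem on locally finite subclasses~\cite[Theorem~2.11]{HN}. We shall use only ordinary amalgamation, which for locally finite subclasses is known to suffice~\cite[Theorem~6.15]{HK}. The usual base class $\R$ comes out of the same argument, with no appeal to the Ne\v set\v ril--R\"odl theorem.

\begin{theorem}[{\cite[Theorem~2.19]{HN}}]\label{thm:models}
If $L$ contains a binary relation $\leq$, then the $L$-structures linearly ordered by $\leq$ form a Ramsey class.
\end{theorem}

\subsection{Complexes and the structure of the proof}

Fix $\U$, a number $k$ of colours, and $\U$-closed structures $\str A$ and $\str B$. We may assume that $\str A$ embeds in $\str B$, since otherwise $\str B\longrightarrow(\str B)^{\str A}_k$.

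A \emph{cell} is a structure isomorphic to a $\U$-closed substructure of $\str B$. Its \emph{faces} are its $\U$-closed substructures. Every subset $S$ of a cell $\str X$ lies in a least face $\gen S_{\str X}$, and we say that $S$ \emph{generates} this face. Cells isomorphic to $\str A$ and $\str B$ are \emph{$\str A$-cells} and \emph{$\str B$-cells}. Every copy of $\str A$ in a $\str B$-cell is a face of it.

\begin{definition}
A \emph{complex} $\cH$ is a finite non-empty set of cells that contains all faces of its members. Its vertex set $V(\cH)$ is the union of their vertex sets, and a set of vertices is \emph{covered} if it lies in a cell. The complex is \emph{Ramsey} if for every $k$-colouring of its $\str A$-cells it has a $\str B$-cell whose faces isomorphic to $\str A$ all have one colour.

A \emph{projection} $\pi\colon\cP\to\cH$ is a map $V(\cP)\to V(\cH)$ that takes each cell of $\cP$ isomorphically onto a cell of $\cH$. We then call $\cP$ a \emph{picture} over $\cH$. A cell or a set of vertices of $\cP$ is a \emph{lift} of its image.
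\end{definition}

Projections compose. If $S$ generates $\str X$, then $\pi(S)$ generates $\pi(\str X)$. The cells of a complex may overlap in any way and need not agree on their overlap. The next definition describes when they do.

\begin{definition}
A set of vertices is \emph{unambiguous} in a complex if it generates at most one of its cells. A complex is \emph{coherent} if all sets are unambiguous. In that case $\gen S$ denotes the cell generated by a covered set $S$.
\end{definition}

The empty set is always unambiguous, as it generates only the empty cell.

\begin{observation}\label{obs:union}
The union of the cells of a coherent complex is an $L$-structure in which every cell is a closed substructure. A set $W$ is closed in it provided that $\gen T\subseteq W$ for all covered $T\subseteq W$.
\end{observation}
\begin{proof}
For cells $\str X$ and $\str Y$, the cell $\gen{X\cap Y}$ is a face of both. So a tuple of $\str Y$ that lies in $X$, or has a head in $X$, is a tuple of $\str X$. This shows that the functions are single-valued and that $\str X$ is a closed substructure. For the last claim, note that a tuple lies in the cell generated by its head.
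\end{proof}

When we speak of tuples, closed sets or $\U$-irreducible sets in a coherent complex, we refer to this union.

The plan is as follows. Sections~\ref{sec:lemma} and~\ref{sec:construction} describe the partite construction for complexes. Section~\ref{sec:closures} uses it to make a Ramsey complex coherent. Section~\ref{sec:iterated} uses it to control irreducible sets and small sets. Both theorems follow in Section~\ref{sec:proofs}.

\subsection{Partite lemma for complexes}\label{sec:lemma}

A \emph{line} over a finite alphabet $\Sigma\neq\emptyset$ is a word in $(\Sigma\cup\{*\})^N$ in which $*$ occurs. Its \emph{points} are the words obtained by substituting the same letter for every $*$. The Hales--Jewett theorem~\cite{HJ} says that, for a suitable $N=N(|\Sigma|,k)$, every $k$-colouring of $\Sigma^N$ is constant on the points of some line.

Let $\pi\colon\cP\to\cH$ be a projection, and let $\str E\in\cH$ be a cell that has a lift. Let $\Sigma$ be the set of cells of $\cP$ that are lifts of $\str E$, and put $N=N(|\Sigma|,k)$. Each line $\lambda$ defines an injective map on $V(\cP)$ by
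$$
\lambda(v)=\begin{cases}(v_1,\dots,v_N)&\text{if }\pi(v)\in E,\\ (\lambda,v)&\text{otherwise,}\end{cases}
$$
where $v_i=v$ if $\lambda_i=*$, and otherwise $v_i$ is the vertex of the cell $\lambda_i$ that projects to $\pi(v)$. The new vertices $(\lambda,v)$ are called \emph{private} to $\lambda$.

The \emph{extension of $\cP$ along $\str E$} is the complex $\cQ$ with the following cells.
\begin{itemize}
\item The \emph{images} $\lambda(\str X)$, for all lines $\lambda$ and all $\str X\in\cP$.
\item The \emph{products} of $N$ cells $\str X_1,\dots,\str X_N\in\cP$ that are lifts of one face $\str F$ of $\str E$. The vertices of the product are the sequences in $X_1\times\dots\times X_N$ whose entries all have the same projection. They correspond bijectively to the vertices of $\str F$, and the structure is copied from $\str F$.
\end{itemize}
Faces of images are images, and faces of products are products, so $\cQ$ is a complex. It is a picture over $\cH$: send $(\lambda,v)$ to $\pi(v)$, and send a sequence to the common projection of its entries. We denote this projection by $\pi$ too, so that $\pi\lambda=\pi$. The $i$-th coordinate map $p_i$ takes a product isomorphically onto its $i$-th factor.

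\begin{lemma}[Partite lemma]\label{lem:partite}
The extension $\cQ$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item A cell containing a vertex private to $\lambda$ is an image under $\lambda$.
\item A cell projecting onto a face of $\str E$ is a product.
\item For every $k$-colouring of the lifts of $\str E$ in $\cQ$ there is a line $\lambda$ such that the cells $\lambda(\str X)$, $\str X\in\Sigma$, all have one colour.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because no other cell contains such a vertex. If $\str X\in\cP$ is a lift of a face $\str F$ of $\str E$, then $\lambda(\str X)$ is a product: its $i$-th factor is $\str X$ if $\lambda_i=*$, and otherwise the face of $\lambda_i$ that projects onto $\str F$. This gives (ii). For $\str F=\str E$ it shows that the cells in (iii) are the products of the points of $\lambda$. So (iii) follows by giving each word in $\Sigma^N$ the colour of its product.
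\end{proof}

The next lemma is the reason why no recursion is needed. It concerns a single set $T$ and assumes nothing about the other sets.

\begin{lemma}\label{lem:persist}
Let $T\subseteq V(\cH)$. Suppose that $T\not\subseteq E$ or that $T$ is unambiguous in $\cH$. If all lifts of $T$ in $\cP$ are unambiguous, then so are all lifts of $T$ in $\cQ$.
\end{lemma}
\begin{proof}
Let a lift $S$ of $T$ generate the cells $\str X,\str Y\in\cQ$.

If $T\not\subseteq E$, then $S$ contains a vertex private to some $\lambda$, and both cells are images under $\lambda$. Their preimages are generated by $\lambda^{-1}(S)$, which is a lift of $T$ in $\cP$. So they are equal.

If $T\subseteq E$, then $T$ is unambiguous, so $\pi(\str X)=\gen T_{\str E}=\pi(\str Y)$, and both cells are products. Their $i$-th factors are generated by $p_i(S)$, which is a lift of $T$ in $\cP$. So the factors are equal for every $i$, and $\str X=\str Y$.
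\end{proof}

\subsection{Partite construction from pieces}\label{sec:construction}

\begin{lemma}[Partite construction]\label{lem:construction}
Let a Ramsey complex $\cH$ be the union of finitely many subcomplexes, called \emph{pieces}. Let the picture $\cP_0$ be the vertex-disjoint union of the pieces, with its natural projection to $\cH$. List the $\str A$-cells that belong to more than one piece as $\str E_1,\dots,\str E_m$, and let $\cP_j$ be the extension of $\cP_{j-1}$ along $\str E_j$. Then $\cP_m$ is Ramsey.
\end{lemma}
\begin{proof}
Every cell of $\cH$ has a lift in $\cP_0$, and hence in every $\cP_j$, so the extensions are defined. Colour the $\str A$-cells of $\cP_m$. For $j=m,\dots,1$ in turn, use Lemma~\ref{lem:partite}(iii) to choose a line $\cP_{j-1}\to\cP_j$, and pull the colouring back along it to $\cP_{j-1}$. All lifts of $\str E_j$ in $\cP_{j-1}$ then have one colour. This remains true in the earlier pictures, because lines commute with $\pi$.

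Every other $\str A$-cell of $\cH$ has just one lift in $\cP_0$. So the colour of an $\str A$-cell of $\cP_0$ depends only on its projection, and we obtain a colouring of the $\str A$-cells of $\cH$. Take a monochromatic $\str B$-cell of $\cH$, lift it to $\cP_0$, and map it to $\cP_m$ by the chosen lines.
\end{proof}

\subsection{Closures, one set at a time}\label{sec:closures}

\begin{lemma}\label{lem:coherent}
Over every Ramsey complex $\cH_0$ there is a coherent Ramsey picture.
\end{lemma}
\begin{proof}
We treat the non-empty subsets of $V(\cH_0)$ one after another, in any order. Suppose that $\cH$ is a Ramsey picture over $\cH_0$ in which all lifts of the sets treated so far are unambiguous; initially $\cH=\cH_0$. Let $I$ be the next set. A cell of $\cH$ contains at most one lift of $I$, since it projects injectively.

We cut $\cH$ into pieces. One piece consists of the cells that contain no lift of $I$. In addition, for each cell $\str G$ generated by a lift of $I$, there is a piece $\cH_{\str G}$. It consists of the cells having $\str G$ as a face, together with all their faces. Every cell belongs to some piece.

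Suppose that $\str X\in\cH_{\str G}$ contains a lift $T$ of $I$. Then $\str X$ and $\str G$ are faces of one cell $\str Y$, and $T$ is the only lift of $I$ in $\str Y$. Therefore
$$\str G=\gen T_{\str Y}=\gen T_{\str X}.$$
This has two consequences. Each lift of $I$ is unambiguous within each piece, and a cell containing a lift of $I$ belongs to only one piece.

Apply Lemma~\ref{lem:construction} to these pieces. Let $T\subseteq V(\cH)$ be a lift of $I$ or of a set treated earlier. Then $T$ is unambiguous within each piece, so all its lifts in $\cP_0$ are unambiguous. If $T$ is a lift of $I$, it lies in none of the cells $\str E_j$. If it is a lift of an earlier set, it is unambiguous in $\cH$. In both cases Lemma~\ref{lem:persist} applies at every step, so all lifts of $T$ in $\cP_m$ are unambiguous. Thus $\cP_m$ can replace $\cH$, and $I$ has been treated.

Every non-empty set of vertices of the last picture is a lift of a treated set, so that picture is coherent.
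\end{proof}

\subsection{Iterated partite construction}\label{sec:iterated}

In this section $\K$ is a class with the amalgamation property that contains all cells.

\begin{definition}
A coherent complex is \emph{conformal} if all its $\U$-irreducible sets are covered. A set $S$ of vertices of a coherent complex is \emph{completable} if there are $\str M\in\K$ and a map $g\colon S\to M$ such that, for each covered $T\subseteq S$, the restriction of $g$ to $T$ extends to an embedding $\gen T\to\str M$. We say that $g$ \emph{completes} $S$.
\end{definition}

A covered set $S$ is completed by its inclusion in $\gen S$. If $\pi$ is a projection between coherent complexes and $g$ completes $\pi(S)$, then $g\pi$ completes $S$.

\begin{lemma}\label{lem:iterate}
Let $n\geq1$, and let $\cH$ be a coherent Ramsey complex in which all sets of fewer than $n$ vertices are completable. Then over $\cH$ there is a Ramsey picture which is coherent and conformal, and in which all sets of at most $n$ vertices are completable.
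\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:construction} with one piece for each cell, consisting of the faces of that cell. The picture $\cP_0$ is coherent. It is conformal, because a set meeting two of the disjoint pieces has a splitting. All its sets are completable, because each piece can be embedded in $\str B$.

It remains to show that the three properties pass from a picture $\cP$ to its extension $\cQ$ along a cell $\str E$. Coherence does so by Lemma~\ref{lem:persist}. Let $D$ be the set of vertices of $\cQ$ that project into $E$, and put $W_\lambda=\lambda(V(\cP))$ for each line $\lambda$. For every covered set $T$ in $\cQ$ we have:
\begin{enumerate}[label=(\arabic*)]
\item if $T\subseteq D$, then $\gen T$ is a product;
\item if $T\subseteq W_\lambda$, then $\gen T$ is an image under $\lambda$.
\end{enumerate}
In (1), the cell $\gen T$ projects onto $\gen{\pi(T)}$, which is a face of $\str E$, and Lemma~\ref{lem:partite}(ii) applies. Claim (2) follows from Lemma~\ref{lem:partite}(i) unless $T\subseteq D$. In that case choose $i$ with $\lambda_i=*$, and let $\str X$ be the $i$-th factor of $\gen T$. Then $\lambda^{-1}(T)=p_i(T)\subseteq X$, so $\gen T$ is a face of $\lambda(\str X)$.

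Now let $S\subseteq V(\cQ)$. We show that $S$ is covered if it is $\U$-irreducible, and completable if $|S|\leq n$.

\medskip\noindent
\emph{Case 1: $S\subseteq D$.} The set $\pi(S)$ is covered by $\str E$, so $S$ is completable. By (1), each $p_i$ sends the tuples lying in $S$ to tuples. If $S$ is $\U$-irreducible, then so is $p_i(S)$ by Observation~\ref{obs:image}, and thus $p_i(S)$ is covered in $\cP$. The cells $\gen{p_i(S)}$ are lifts of the face $\gen{\pi(S)}$ of $\str E$, and their product contains $S$.

\medskip\noindent
\emph{Case 2: $S\subseteq W_\lambda$ for some $\lambda$.} By (2), the map $\lambda^{-1}$ takes $\gen T$ isomorphically onto $\gen{\lambda^{-1}(T)}$ for every covered $T\subseteq S$. So if $g$ completes $\lambda^{-1}(S)$, then $g\lambda^{-1}$ completes $S$. Moreover, $\lambda^{-1}$ sends the tuples lying in $S$ to tuples. So if $S$ is $\U$-irreducible, then $\lambda^{-1}(S)$ is $\U$-irreducible and hence covered, and $S$ is covered too.

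\medskip\noindent
\emph{Case 3: neither of these holds.} Then $S$ contains a vertex private to some $\lambda$ and a vertex outside $W_\lambda$. Let $W'=D\cup\bigcup_{\mu\neq\lambda}W_\mu$ be the set of vertices not private to $\lambda$. Each cell lies in $W_\lambda$ or in $W'$. A subset of $W'$ that is covered lies in $D$ or in some $W_\mu$ with $\mu\neq\lambda$. So both $W_\lambda$ and $W'$ are closed, by (1), (2) and Observation~\ref{obs:union}. Hence $S_1=S\cap W_\lambda$ and $S_2=S\cap W'$ form a splitting, and $S$ is not $\U$-irreducible.

Suppose that $|S|\leq n$. For $j=1,2$, the set $\pi(S_j)$ has fewer than $n$ vertices, so it is completed in $\cH$ by a map $g_j$ to some $\str M_j\in\K$. The set $T=\pi(S_1\cap S_2)$ is covered by $\str E$, so the restriction of $g_j$ to $T$ extends to an embedding $\alpha_j\colon\gen T\to\str M_j$. Amalgamate to get $\str M\in\K$ and $\beta_j\colon\str M_j\to\str M$ with $\beta_1\alpha_1=\beta_2\alpha_2$. The maps $\beta_jg_j\pi$ complete the sets $S_j$ and agree on $S_1\cap S_2$. Each covered subset of $S$ lies in $S_1$ or in $S_2$, so the union of these two maps completes $S$.
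\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:models}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A,\str B\in\K$ and $k$ be given. All cells belong to $\K$. Choose $\str C_0\in\R$ with $\str C_0\longrightarrow(\str B)^{\str A}_k$, and let $n=n(\str B,\str C_0)$, which we may take to be positive. The copies of $\str B$ in $\str C_0$ and their faces form a Ramsey complex $\cH_0$.

Apply Lemma~\ref{lem:coherent}, and then Lemma~\ref{lem:iterate} with the parameters $1,\dots,n$ in turn. (At the start, the empty set is covered and hence completable.) This gives a coherent conformal Ramsey picture $\cH$ over $\cH_0$ in which all sets of at most $n$ vertices are completable. Let $\str C$ be its union. Every tuple and every $\U$-irreducible set of $\str C$ lies in a cell, and the cells are closed substructures. We check the hypotheses in Definition~\ref{def:multi}(4).

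To see that $\str C$ is $\U$-closed, let $(R,\str R)\in\U$, and let $t$ be a sequence of vertices whose length is the size of $\str R$. If $t$ lies in a cell, then that cell contains all tuples of $R$ beginning with $t$, so the condition on $t$ is inherited from the cell. Otherwise no tuple of $R$ begins with $t$, and $t$ is not an embedding of $\str R$, because roots are irreducible.

The projection $C\to C_0$ is an embedding on every cell, which gives (a). A $\U$-irreducible $\U$-closed substructure is a face of a cell, which gives (b). A map completing a substructure sends tuples to tuples and is an embedding on every covered substructure, which gives (c).

Hence there are $\str C'\in\K$ and a map $f\colon C\to C'$ that is an embedding on every $\str B$-cell of $\cH$. Colour the copies of $\str A$ in $\str C'$. Give each $\str A$-cell that is a face of a $\str B$-cell the colour of its image under $f$, and colour the other $\str A$-cells arbitrarily. The image of a monochromatic $\str B$-cell is a monochromatic copy of $\str B$. Thus $\str C'\longrightarrow(\str B)^{\str A}_k$.
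\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $\str A$ and $\str B$ be linearly ordered, and put $\U=\emptyset$. By Ramsey's theorem there is $r$ such that every $k$-colouring of the $|A|$-element subsets of $\{1,\dots,r\}$ has a monochromatic set of size $|B|$. Let $\cH_0$ consist of all cells with vertices in $\{1,\dots,r\}$ on which $\leq$ is the natural order. Each $|A|$-element set carries exactly one $\str A$-cell, and each $|B|$-element set carries a $\str B$-cell. So $\cH_0$ is a Ramsey complex.

Lemma~\ref{lem:coherent} gives a coherent Ramsey picture over $\cH_0$. In its union, replace $\leq$ by a linear order that sorts the vertices by their projections and breaks ties arbitrarily. This changes no cell, so the resulting ordered structure $\str C$ satisfies $\str C\longrightarrow(\str B)^{\str A}_k$.
\end{proof}

\end{document}
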